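\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\op}{\bar p}
\newcommand{\up}{\underline{p}}

\title{Traveling waves for homogeneous fragmentations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestycki, Harris and Kyprianou
[\textit{Ann. Appl. Probab.} \textbf{21} (2011) 1749--1794] on the traveling
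waves of the Fisher--Kolmogorov--Petrovskii--Piscounov (FKPP) equation of a
conservative homogeneous fragmentation. The proof covers the critical speed and
infinite dislocation measures. The tail of a wave is found by averaging its
equation and then integrating it, and existence comes from one explicit
comparison function. No stopping lines, changes of measure, renewal theory or
Tauberian theorems are used. The convergence and positivity of the relevant
martingale limits, due to Bertoin and Rouault [\textit{J. London Math. Soc.}
\textbf{72} (2005) 91--109], are proved along the way.
\end{abstract}

\section{Introduction and main result}

\subsection{Homogeneous fragmentations}

A fragmentation process records the masses of the pieces into which an object
breaks at random as time passes. On a logarithmic scale the pieces behave like
the particles of a branching random walk (BRW), except that branching may occur
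at an infinite rate. Berestycki, Harris and Kyprianou \cite{BHK} used this
analogy to attach an FKPP equation to a fragmentation and to determine its
traveling waves. Our purpose is to prove their theorem by elementary means.

We keep their setting. Let $\nu$ be a nonzero measure on
$\nabla_1=\{s_1\ge s_2\ge\cdots\ge0:\sum_i s_i=1\}$ with $\nu(s_1=1)=0$ and
$\int(1-s_1)\,\nu(ds)<\infty$. Let $X(t)=(X_1(t),X_2(t),\ldots)\in\nabla_1$ be
the homogeneous fragmentation with dislocation measure $\nu$ and no erosion,
started from $(1,0,\ldots)$, and let $\mathbb F=(\F_t)$ be its natural
filtration. Thus each fragment, independently of the others, breaks in
proportions $s$ at rate $\nu(ds)$. Put
\[
\up=\inf\Bigl\{q>-1:\int\sum_{i\ge2}s_i^{q+1}\,\nu(ds)<\infty\Bigr\},
\]
suppose as in \cite{BHK} that $\up<0$, and for $q>\up$ define
\[
\Phi(q)=\int\Bigl(1-\sum_i s_i^{q+1}\Bigr)\nu(ds),\qquad
c_q=\frac{\Phi(q)}{q+1}.
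\]
The function $\Phi$ is smooth and strictly concave, and may be differentiated
under the integral. There is a unique $\op>0$ with $\Phi'(\op)=c_{\op}$. On
$(\up,\op)$ we have $\Phi'(q)>c_q$, so that $c_q$ increases there
\cite[Lemma~1]{Be03}. From now on, sums and products run over nonzero masses
only.

\subsection{The traveling wave equation}

Write $y_i=-\log s_i\ge 0$. The traveling wave equation at speed $c$ is
\begin{equation}\label{TW}
\cA\psi(x):=-c\psi'(x)+\int\Bigl\{\prod_i\psi(x+y_i)-\psi(x)\Bigr\}\nu(ds)=0,
\qquad x\in\R.
\end{equation}

\begin{definition}
For $p\in(\up,\op]$, let $\TT_2(p)$ consist of the nondecreasing $C^1$ functions
$\psi:\R\to(0,1]$ with $\psi(-\infty)=0$ and $\psi(\infty)=1$ for which
$L(x):=e^{(p+1)x}(1-\psi(x))$ is nondecreasing.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{BHK}}]\label{main}
Let $p\in(\up,\op]$ and $\psi\in\TT_2(p)$. The process
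\[
M(t,p,x)=\prod_i\psi\bigl(x-\log X_i(t)-c_pt\bigr),\qquad t\ge0,
\]
is an $\mathbb F$-martingale for every $x\in\R$ if and only if $\psi$ solves
\eqref{TW} with $c=c_p$. The functions in $\TT_2(p)$ with these properties are
exactly the translates of
\begin{equation}\label{Psi}
\Psi(x)=\E\exp\bigl\{-e^{-(p+1)x}\Delta_p\bigr\},
\end{equation}
where $\Delta_p$ is the martingale limit of Definition~\ref{delta} below.
Moreover, $0<\Delta_p<\infty$ a.s.
\end{theorem}

\section{Discussion}

Throughout, $p\in(\up,\op]$ is fixed, and we abbreviate
\[
\theta=p+1,\qquad c=c_p,\qquad V_i(t)=-\log X_i(t)-ct,\qquad
\kappa(a)=ca-\Phi(a-1)\quad(a>\up+1).
\]
The function $\kappa$ is strictly convex, $\kappa(\theta)=0$, and
$\kappa'(\theta)=c-\Phi'(p)\le0$, with equality exactly when $p=\op$. The letter
$C$ stands for a finite constant which may vary.

\subsection{Background on fragmentations}

Beyond the definition of $X$, we use two basic facts about it.

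The first is the \emph{Poissonian construction}. The process $X$ is c\`adl\`ag,
and each $X_1+\cdots+X_n$ is a nonincreasing pure jump process. The jumps of $X$
are given by a Poisson random measure on $\R_+\times\N\times\nabla_1$ with
intensity $dt\otimes\#\otimes\nu$, where $\#$ is counting measure. At an atom
$(t,j,s)$, the mass $X_j(t-)$ is replaced by the masses $s_iX_j(t-)$ and the
sequence is reordered. For finite $\nu$ this is the usual construction with
exponential clocks; for infinite $\nu$ it is \cite[Theorem~9]{Ber}.

The second is the \emph{moment formula} $\E\sum_iX_i(t)^{q+1}=e^{-t\Phi(q)}$ for
$q>\up$ (see \cite{Be03} or \cite[Section~2]{BR}). In our notation it reads
\begin{equation}\label{moment}
\E\sum_i e^{-aV_i(t)}=e^{t\kappa(a)},\qquad a>\up+1.
\end{equation}

For measurable $f:\R\to[0,1]$, set
\[
P_tf(x)=\E\prod_i f\bigl(x+V_i(t)\bigr).
\]
The operators $P_t$ preserve order and commute with translations. The
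fragmentation property gives
$\E[\prod_if(x+V_i(t+r))\mid\F_t]=\prod_iP_rf(x+V_i(t))$. Hence $P_{t+r}=P_tP_r$,
and
\begin{equation}\label{fixed}
M(\cdot,p,x)\text{ is a martingale for all }x
\quad\Longleftrightarrow\quad P_t\psi=\psi\text{ for all }t.
\end{equation}

\subsection{Product martingales and earlier proofs}

The link between traveling waves and product martingales originates in work on
branching Brownian motion by McKean \cite{McK}, Lalley and Sellke \cite{LS} and
Neveu \cite{Nev}; see also Harris \cite{Har}. For the BRW, $P_1\psi=\psi$ is the
fixed point equation of the smoothing transform, studied in
\cite{DL,BK97,Kyp,BK05,ABM}. The proof of Theorem~\ref{main} in \cite{BHK}
belongs to this tradition. It projects the martingales on stopping lines, finds
a Crump--Mode--Jagers process along those lines, and applies laws of large
numbers. It takes the convergence and positivity of the martingale limits from
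Bertoin and Rouault \cite{BR}, whose treatment of the critical case uses a change
of measure.

The simplest earlier route to uniqueness that we know is that of Alsmeyer and
Mallein \cite{AM}, which can be applied to the BRW $(V(n))_{n\in\N}$. It uses
stopping lines, the many-to-one formula, the nondegeneracy of the martingale
limits and, at criticality, a classification of the harmonic functions of a
killed random walk. It does not address equation \eqref{TW}. As a result on the
smoothing transform it is much more general than ours. We gain simplicity by
making full use of the hypotheses of Theorem~\ref{main}: $L$ is monotone, the
$y_i$ are nonnegative, and $p>\up$.

Several of our ingredients are classical. Identifying a wave from its tail, as in
Lemma~\ref{conv}, goes back to \cite{LS,Nev}. A barrier is used to make the
derivative martingale positive in \cite{Har,BR}. Formula \eqref{dynkin} and the
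telescoping sum \eqref{tele} appear in \cite{BHK}, the latter following
\cite{BK97,Kyp}. Treating the equation for $L$ as a linear equation with a small
remainder is the method of Durrett and Liggett \cite{DL}. Comparison functions
made of exponentials, followed by monotone iteration, are standard for
deterministic fronts \cite{AR,Die}; see \cite{Ham} for such functions at the
minimal speed. Dividing by $1-\psi$ to find the decay exponent is familiar from
lattice equations \cite{CG}. The main savings come from the averaging argument of
Lemma~\ref{rough}, and from the direct integration in Theorem~\ref{tail}, a step
which for nonlocal equations is commonly done with Ikehara's theorem \cite{CC}.

\subsection{Additive martingales}

By \eqref{moment}, its derivative at $a=\theta$, and the fragmentation property,
\[
W(t)=\sum_ie^{-\theta V_i(t)}\qquad\text{and, when }p=\op,\qquad
\partial W(t)=\sum_iV_i(t)e^{-\theta V_i(t)}
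\]
are martingales. They are the additive and derivative martingales of
\cite{BR,BHK}.

\begin{definition}\label{delta}
If $p<\op$, put $\Delta_p=\lim_{t\to\infty}W(t)$ and $h(x)=e^{-\theta x}$. If
$p=\op$, put $\Delta_p=\lim_{t\to\infty}\partial W(t)$ and $h(x)=xe^{-\theta x}$.
\end{definition}

\begin{lemma}\label{conv}
Almost surely, $\Delta_p$ exists in $[0,\infty)$. If $f:\R\to[0,1]$ is measurable
and $1-f(x)\sim kh(x)$ as $x\to\infty$, with $0<k<\infty$, then
\[
\lim_{t\to\infty}P_tf(x)=\Psi(x-\theta^{-1}\log k),\qquad x\in\R .
\]
\end{lemma}

\begin{proof}
The nonnegative martingale $W$ converges a.s.\ (along the rationals, and hence
along the reals, because $\sum_iX_i(t)^\theta$ is monotone in $t$).

Suppose that $p=\op$, so that $\theta>1$ and $c>0$. Since $X_i\le1/i$, the series
for $W$ and $\partial W$ converge locally uniformly in $t$, so both are
c\`adl\`ag. At an atom $(t,j,s)$, the process $W$ jumps by
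$-e^{-\theta V_j(t-)}(1-\sum_is_i^\theta)\le0$. Let
$T_n=\inf\{t:W(t)\ge e^{\theta n}\}$. Up to and including time $T_n$ we have
$W\le e^{\theta n}$, and so $n+V_i\ge0$ for all $i$. Therefore $nW+\partial W$
stopped at $T_n$ is a nonnegative martingale, and it converges. Also, $W$ stopped
at $T_n$ is a bounded martingale, so the sum of its squared jumps is integrable.
Keeping only the jumps with $j=1$, the compensation formula gives
$\E\int_0^{T_n}e^{-2\theta V_1(t)}\,dt<\infty$.

Almost surely $T_n=\infty$ for some $n$. Hence $\partial W$ has a finite limit
and $\int_0^\infty e^{-2\theta V_1(t)}\,dt<\infty$. As $V_1(r)\le V_1(t)+c$ for
$t-1\le r\le t$, this forces $V_1(t)\to\infty$. The inequality
$V_1(t)W(t)\le\partial W(t)$ now gives $W(t)\to0$ and $\Delta_p\ge0$.

If $p<\op$, then $c_p<c_{\op}$, so again $V_1(t)\to\infty$. In both cases
$\min_iV_i(t)\to\infty$ and $\sum_ih(x+V_i(t))\to e^{-\theta x}\Delta_p$. Since
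$-\log f\sim kh$, it follows that
$\prod_if(x+V_i(t))\to\exp\{-ke^{-\theta x}\Delta_p\}$ a.s. Bounded convergence
completes the proof.
\end{proof}

\subsection{Idea of the proof of Theorem \ref{main}}

Both existence and uniqueness come from Lemma~\ref{conv}. For existence, we apply
it to an explicit function $g$ with $\cA g\le0$. Then $P_tg$ decreases, so its
limit is a fixed point of the semigroup, and this fixed point is nontrivial
because it lies below $g$.

For uniqueness, we apply the lemma to a given wave $\psi$, and so we need its
tail. Averaging the equation over a long interval shows that $L(x)=e^{o(x)}$.
This rough bound justifies Dynkin's formula, and it makes the nonlinear term in
the equation for $L$ integrable. One integration then shows that $L$ converges if
$p<\op$. A second shows that $L(x)/x$ converges if $p=\op$.

\subsection{Organization of the paper}

Section~\ref{S:gen} relates $\cA$ to $P_t$ and linearizes it.
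Section~\ref{S:ex} proves existence, Section~\ref{S:as} determines the tail of a
wave, and Section~\ref{S:pf} deduces Theorem~\ref{main}.

\section{Dynkin's formula and linearization}\label{S:gen}

Fix $0<\gamma<\min(1,p-\up)$, and then $\alpha<\theta$ so close to $\theta$ that
\begin{equation}\label{exponents}
\alpha-\gamma>\up+1,\qquad \alpha(1+\gamma)>\theta.
\end{equation}
Let $\cD$ be the class of $C^1$ functions $f:\R\to[0,1]$ such that, for some
$B<\infty$,
\begin{equation}\label{class}
1-f(x)+|f'(x)|\le Be^{-\alpha x},\qquad x\in\R.
\end{equation}
We shall use two properties of products of numbers in $[0,1]$. They satisfy
$|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$. They also commute with decreasing
limits, since an infinite product is the infimum of its partial products.

\begin{lemma}\label{gen}
Let $f\in\cD$.
\begin{enumerate}
\item[\textup{(i)}] If $\cA f\le0$, then $P_tf\le f$ for all $t$.
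\item[\textup{(ii)}] $\cA f=0$ if and only if $P_tf=f$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{class},
\begin{equation}\label{dom}
\begin{split}
\Bigl|\prod_if(x+y_i)-f(x)\Bigr|
&\le|f(x+y_1)-f(x)|+\sum_{i\ge2}\bigl(1-f(x+y_i)\bigr)\\
&\le Be^{-\alpha x}\Bigl(\frac{1-s_1^\alpha}{\alpha}+\sum_{i\ge2}s_i^\alpha\Bigr),
\end{split}
\end{equation}
and the last bracket is $\nu$-integrable. So $|\cA f(x)|\le CBe^{-\alpha x}$, and
$\cA f$ is continuous by dominated convergence. We claim that
\begin{equation}\label{dynkin}
P_tf(x)-f(x)=\int_0^tI(r)\,dr,\qquad
I(r)=\E\sum_j\cA f\bigl(x+V_j(r)\bigr)\prod_{i\ne j}f\bigl(x+V_i(r)\bigr).
\end{equation}

Suppose first that $f=1$ near $+\infty$. For $r\le t$, all masses below some
fixed threshold then contribute a factor $1$ to $\prod_if(x+V_i(r))$. Since
$X_i\le1/i$, this product is a $C^1$ function of $r$ and of finitely many
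$X_i(r)$, which are pure jump processes of finite variation. Its increment over
$[0,t]$ is therefore the integral of
$-c\sum_jf'(x+V_j(r))\prod_{i\ne j}f(x+V_i(r))$ plus the sum of its jumps. The
jump at an atom $(r,j,s)$ is
\[
\Bigl\{\prod_lf\bigl(x+V_j(r-)+y_l\bigr)-f\bigl(x+V_j(r-)\bigr)\Bigr\}
\prod_{i\ne j}f\bigl(x+V_i(r-)\bigr).
\]
The compensation formula, which applies by \eqref{dom} and \eqref{moment}, gives
\eqref{dynkin}.

In general, take a smooth nonincreasing $\chi$ equal to $1$ on $(-\infty,0]$ and
to $0$ on $[1,\infty)$, and let $f_n=1-(1-f)\chi(\cdot-n)$. These functions
decrease to $f$ and satisfy \eqref{class} with a common constant. By \eqref{dom},
$\cA f_n\to\cA f$ pointwise and $|\cA f_n(x)|\le Ce^{-\alpha x}$. By
\eqref{moment} and dominated convergence, \eqref{dynkin} passes from $f_n$ to $f$.

Formula \eqref{dynkin} proves (i) and the ``only if'' part of (ii). For the
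converse it suffices to show that $I(r)\to\cA f(x)$ as $r\downarrow0$. For
$r\le1$ we have $V_1(r)\ge-|c|$, and so, with $C$ depending on $x$,
\[
\bigl|I(r)-\E\,\cA f(x+V_1(r))\bigr|\le C\,\E\sum_{j\ge2}e^{-\alpha V_j(r)}
=C\bigl(e^{r\kappa(\alpha)}-\E e^{-\alpha V_1(r)}\bigr).
\]
Since $V_1(r)\to0$ a.s., bounded convergence shows that the right-hand side tends
to $0$ and that $\E\,\cA f(x+V_1(r))\to\cA f(x)$.
\end{proof}

For any $f:\R\to[0,1]$, write $w=1-f$ and $\pi_i(x)=\prod_{j<i}f(x+y_j)$.
Telescoping gives
\begin{equation}\label{tele}
1-\prod_if(x+y_i)=\sum_i\pi_i(x)\,w(x+y_i).
\end{equation}
For $f\in\cD$ we thus have $\cA f=\cR w-\cG w$, where
\begin{align*}
\cG w(x)&=-cw'(x)+\int\Bigl\{\sum_iw(x+y_i)-w(x)\Bigr\}\nu(ds),\\
\cR w(x)&=\int\sum_{i\ge2}\bigl(1-\pi_i(x)\bigr)w(x+y_i)\,\nu(ds).
\end{align*}

\begin{lemma}\label{rem}
If $f\in\cD$ satisfies \eqref{class}, then
$0\le\cR w(x)\le C(Be^{-\alpha x})^{1+\gamma}$, with $C$ independent of $f$, $B$
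and $x$.
\end{lemma}

\begin{proof}
Since $i\le1/s_i$, we have
$1-\pi_i(x)\le\min\{1,iBe^{-\alpha x}\}\le(Be^{-\alpha x}/s_i)^\gamma$. Also
$w(x+y_i)\le Be^{-\alpha x}s_i^\alpha$. We may therefore take
$C=\int\sum_{i\ge2}s_i^{\alpha-\gamma}\nu(ds)$, which is finite by
\eqref{exponents}.
\end{proof}

\section{Existence of a multiplicative martingale}\label{S:ex}

\begin{theorem}\label{exist}
We have $\Delta_p>0$ a.s., $\Psi\in\TT_2(p)$, and $P_t\Psi=\Psi$ for all $t$.
\end{theorem}

\begin{proof}
Choose $\delta>0$ with $\theta+\delta\le\alpha(1+\gamma)$, and write
$\kappa_j=\kappa(\theta+j\delta)$. If $p=\op$, then $\kappa_1>0$. If $p<\op$, take
$\delta$ small enough that $\kappa_1<0$. Let $v(x)=0$ for $x\le0$, and for $x>0$
let
\[
v(x)=\begin{cases}
e^{-\theta x}(1-e^{-\delta x})^2,&p<\op,\\
e^{-\theta x}\bigl(x-(1-e^{-\delta x})/\delta\bigr),&p=\op.
\end{cases}
\]
Then $v$ is nonnegative, bounded and $C^1$, with $v+|v'|\le Ce^{-\alpha x}$ and
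$v\sim h$ at $+\infty$.

The linear operator $\cG$ multiplies $e^{-ax}$ by $\kappa(a)$, and sends
$xe^{-\theta x}$ to $-\kappa'(\theta)e^{-\theta x}$. Since $\cG v(x)$ involves
only the values of $v$ on $[x,\infty)$, for $x>0$ we get
\[
e^{(\theta+\delta)x}\,\cG v(x)=\begin{cases}
-2\kappa_1+\kappa_2e^{-\delta x},&p<\op,\\
\kappa_1/\delta,&p=\op.
\end{cases}
\]
This is bounded below by a constant $m>0$. Indeed, in the first case it lies
between $-2\kappa_1>0$ and $\kappa_2-2\kappa_1$, which is positive by strict
convexity.

Let $g=1-\varepsilon v$. For small enough $\varepsilon>0$ we have $g\in\cD$ and,
by Lemma~\ref{rem},
\[
\cA g(x)\le(C\varepsilon^{1+\gamma}-m\varepsilon)e^{-(\theta+\delta)x}\le0,
\qquad x>0.
\]
For $x\le0$ we also have $\cA g(x)\le0$, because $g(x)=1$ and $g'(x)=0$. By
Lemma~\ref{gen}(i), $P_{t+r}g=P_tP_rg\le P_tg$. By Lemma~\ref{conv}, then, $P_tg$
decreases to $\Psi(\cdot-\theta^{-1}\log\varepsilon)$ as $t\to\infty$. In
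particular,
\begin{equation}\label{below}
\Psi(x-\theta^{-1}\log\varepsilon)\le1-\varepsilon v(x).
\end{equation}
Since $P_r$ commutes with decreasing limits and with translations, letting
$t\to\infty$ in $P_rP_tg=P_{r+t}g$ yields $P_r\Psi=\Psi$.

Put $\eta=\Psi(-\infty)=\P(\Delta_p=0)$. By \eqref{below}, $\eta<1$. In the
identity $\Psi(x)=P_1\Psi(x)$, keep only the first two factors of the product and
let $x\to-\infty$. This gives $\eta\le(1-\rho)\eta+\rho\eta^2$, where
$\rho=\P(X_2(1)>0)>0$. Hence $\eta=0$.

As $0<\Delta_p<\infty$, the function $\Psi$ in \eqref{Psi} is positive and
smooth, and increases from $0$ to $1$. Finally, with $u=e^{-\theta x}$, the
quantity $e^{\theta x}(1-\Psi(x))=\E\int_0^{\Delta_p}e^{-ur}\,dr$ increases with
$x$. Thus $\Psi\in\TT_2(p)$.
\end{proof}

\begin{remark}
Inequality \eqref{below} implies $\E\Delta_p\ge e^{\theta x}v(x)$ for all $x$. So
$\E\Delta_{\op}=\infty$ and, with Fatou's lemma, $\E\Delta_p=1$ for $p<\op$. This
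recovers the other properties of $\Delta_p$ which \cite{BHK} quotes from
\cite{BR}.
\end{remark}

\section{Exact asymptotics}\label{S:as}

In this section $\psi\in\TT_2(p)$ and $w(x)=1-\psi(x)=e^{-\theta x}L(x)$. The
nondecreasing function $L$ is positive near $-\infty$, hence everywhere. Put
$\lambda=\log L$. Since both $L$ and $\psi$ are nondecreasing,
\begin{equation}\label{lip}
0\le\lambda'=\theta-\psi'/w\le\theta .
\end{equation}

\begin{lemma}\label{rough}
If $\cA\psi=0$, or if $P_1\psi=\psi$, then $\psi\in\cD$.
\end{lemma}

\begin{proof}
Both hypotheses have the form
\begin{equation}\label{both}
b\psi'(x)=\int\Bigl\{\prod_i\psi(x+z_i)-\psi(x)\Bigr\}d\mu ,
\end{equation}
with $(b,\mu,z_i)=(c,\nu,y_i)$ in the first case and
$(b,\mu,z_i)=(0,\P,V_i(1))$ in the second. By the definition of $\Phi$, or by
\eqref{moment}, the $z_i$ do not all vanish $\mu$-a.e., and
\begin{equation}\label{mom2}
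\int\Bigl(1-\sum_ie^{-\theta z_i}\Bigr)d\mu=\theta b,\qquad
\int\sum_iz_ie^{-\theta z_i}\,d\mu=b-\kappa'(\theta)\ge b,
\end{equation}
the second integral converging absolutely. Insert \eqref{tele}, with $z_i$ in
place of $y_i$, into \eqref{both}. Divide by $-w(x)$ and add the first identity
in \eqref{mom2}. The result is
\begin{equation}\label{logeq}
b\lambda'(x)=\int\sum_ie^{-\theta z_i}\bigl(e^{\phi_i(x)}-1\bigr)d\mu,
\qquad
\phi_i(x)=\lambda(x+z_i)-\lambda(x)+\sum_{j<i}\log\psi(x+z_j).
\end{equation}

Let $\beta=\limsup_{R\to\infty}\lambda(R)/R\in[0,\theta]$. Choose $R_n\to\infty$
with $\lambda(R_n)/R_n\to\beta$, and average \eqref{logeq} over $x\in[0,R_n]$.
The average of $\lambda'$ tends to $\beta$. For fixed $i$ and $(z_j)$, the average
of $\phi_i$ tends to $\beta z_i$, because $\log\psi(x)\to0$ as $x\to\infty$ and,
by \eqref{lip},
\[
\int_0^R\{\lambda(x+z)-\lambda(x)\}\,dx
=\int_0^z\{\lambda(R+u)-\lambda(u)\}\,du=z\lambda(R)+O(1).
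\]
The summands in \eqref{logeq} are bounded below by $-\theta|z_1|e^{-\theta z_1}$
for $i=1$ and by $-e^{-\theta z_i}$ for $i\ge2$. These bounds do not depend on
$x$, and their sum is $\mu$-integrable. We may therefore average under the
integral and the sum, apply Jensen's inequality to each exponential, and use
Fatou's lemma. This gives
\[
b\beta\ge\int\sum_ie^{-\theta z_i}\bigl(e^{\beta z_i}-1\bigr)d\mu .
\]
If $\beta>0$, then $e^{\beta z}-1>\beta z$ for $z\ne0$, so by \eqref{mom2} the
right-hand side is strictly larger than $b\beta$. Hence $\beta=0$, that is,
$w(x)=e^{-\theta x+o(x)}$ as $x\to\infty$. Since $0<\alpha<\theta$, $w\le1$ and
$0\le\psi'\le\theta w$, the bound \eqref{class} follows.
\end{proof}

\begin{theorem}\label{tail}
If $\cA\psi=0$, then $1-\psi(x)\sim kh(x)$ as $x\to\infty$, for some
$k\in(0,\infty)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{rough}, $\psi\in\cD$, so $\cG w=\cR w$. For $u>0$ let
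$K(u)=\int\sum_is_i^\theta\mathbf 1_{\{y_i>u\}}\,\nu(ds)$. Then
\[
\int_0^\infty K(u)\,du=\Phi'(p)>0,\qquad
\int_0^\infty e^{(\theta-\alpha)u}K(u)\,du
=\frac{\Phi(p)-\Phi(\alpha-1)}{\theta-\alpha}<\infty .
\]
Using $c\theta=\Phi(p)$, we can write $\cG w=\cR w$ as
\begin{equation}\label{Leq}
\begin{split}
e^{\theta x}\cR w(x)
&=\int\sum_is_i^\theta\{L(x+y_i)-L(x)\}\,\nu(ds)-cL'(x)\\
&=\int_0^\infty L'(x+u)K(u)\,du-cL'(x).
\end{split}
\end{equation}
Define
\begin{equation}\label{D}
\begin{split}
D(x)&=\int_0^\infty L(x+u)K(u)\,du-cL(x)\\
&=\bigl(\Phi'(p)-c\bigr)L(x)+\int_0^\infty\{L(x+u)-L(x)\}K(u)\,du .
\end{split}
\end{equation}
This is finite because $L(x)\le Be^{(\theta-\alpha)x}$, and both terms in the
last line are nonnegative. Integrating \eqref{Leq}, with Tonelli's theorem, gives
\[
D(x)=D(0)+\int_0^xe^{\theta r}\cR w(r)\,dr,\qquad x\ge0 .
\]
The integrand is strictly positive, since $\psi<1$ and $s_2>0$ $\nu$-a.e. It is
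integrable on $[0,\infty)$ by Lemma~\ref{rem} and \eqref{exponents}. So $D(x)$
increases to a limit $d\in(0,\infty)$.

If $p<\op$, then $\Phi'(p)>c$, and \eqref{D} shows that $L$ is bounded. Being
positive and nondecreasing, $L$ converges to some $k\in(0,\infty)$.

If $p=\op$, then $\Phi'(p)=c$. Choose $a>0$ with $\int_a^\infty K>0$. By
\eqref{D} and monotonicity, $L(x+a)-L(x)\le d/\int_a^\infty K$ for $x\ge0$. Hence
$0\le L(x+r)-L(x)\le C(1+r)$ for all $x,r\ge0$. Since $K$ has finite moments,
integrating \eqref{D} now gives
\[
\int_0^RD(x)\,dx=\int_0^\infty K(u)\int_0^u\{L(R+r)-L(r)\}\,dr\,du
=L(R)\int_0^\infty uK(u)\,du+O(1)
\]
as $R\to\infty$. Dividing by $R$, we obtain
$L(R)/R\to d/\int_0^\infty uK(u)\,du\in(0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:pf}

Let $\psi\in\TT_2(p)$. If $\psi$ solves \eqref{TW}, or if $M(\cdot,p,x)$ is a
martingale for all $x$, then $\psi\in\cD$ by \eqref{fixed} and Lemma~\ref{rough}.
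By \eqref{fixed} and Lemma~\ref{gen}(ii), each of the two properties therefore
implies the other.

Lemma~\ref{conv} and Theorem~\ref{exist} show that $0<\Delta_p<\infty$ a.s., and
that $\Psi$ and its translates belong to $\TT_2(p)$ and have these properties.
Conversely, if $\psi\in\TT_2(p)$ has them, then $1-\psi\sim kh$ by
Theorem~\ref{tail}, and Lemma~\ref{conv} gives
\[
\psi(x)=\lim_{t\to\infty}P_t\psi(x)=\Psi(x-\theta^{-1}\log k),\qquad x\in\R .
\]
Thus $\psi$ is a translate of $\Psi$. \qed

\end{document}
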